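\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{\textbf}
\newcommand{\dia}{{\hfill $\Diamond$}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\title{Perfect shuffling by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random permutation; lazy transposition; reduced word; double counting}
\subjclass[2020]{05A05; 60C05}

\begin{document}

\begin{abstract}
Angel and Holroyd determined all shortest ways to generate a uniformly
random permutation by independent lazy swaps of neighbours.  We give a short
proof of their theorem from first principles.  Existence follows from a
double count, with no braid moves or Yang--Baxter equation.  Uniqueness is
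then deduced from existence.
\end{abstract}

\maketitle

\section{Introduction}

View a permutation $\alpha\in S_n$ as a row of cards
$[\alpha(1),\ldots,\alpha(n)]$, and compose permutations as functions.
Multiplying by the transposition $t(a,b)$ on the right exchanges the cards in
positions $a$ and $b$, while multiplying by it on the left exchanges the
cards numbered $a$ and $b$.  Put $t(a):=t(a,a+1)$.  A sequence
$(a_j,a_j+1,p_j)_{j=1}^\ell$, with $1\le a_j<n$ and $p_j\in[0,1]$, specifies
independent \df{lazy transpositions} $T_1,\ldots,T_\ell$, where $T_j$ is
$t(a_j)$ with probability $p_j$ and $\id$ with probability $1-p_j$.  When
$T_1\cdots T_\ell$ is uniform on $S_n$, the sequence is called a \df{simple
transposition shuffle} of order $n$ and length $\ell$.

The shortest such shuffles are governed by the reverse permutation
$\rho:=[n,\ldots,1]$.  A swap of two neighbours changes the relative order of
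that pair and no other.  So if $t(a_1)\cdots t(a_\ell)=\rho$ then every pair
of cards is swapped at some step, and $\ell\ge\binom n2$.  If equality holds,
$(a_j)_{j=1}^\ell$ is called a \df{reduced word}.  In that case every pair is
swapped exactly once, with the smaller card moving right.  Reduced words
exist: start from $\id$ and swap increasing neighbours until there are none.

\begin{construction}[Angel and Holroyd]\label{con}
For a reduced word $(a_j)_{j=1}^\ell$, put $\sigma_0:=\id$ and
$\sigma_j:=t(a_1)\cdots t(a_j)$.  Step $j$ swaps the cards
$u_j:=\sigma_{j-1}(a_j)$ and $v_j:=\sigma_{j-1}(a_j+1)$.  Form the sequence
$(a_j,a_j+1,p_j)_{j=1}^\ell$, where
\begin{equation*}
d_j:=v_j-u_j\ge 1,\qquad p_j:=\frac{d_j}{d_j+1}.\tag*{\dia}
\end{equation*}
\end{construction}

\begin{thm}[Angel and Holroyd, \cite{AH}]\label{main}
The shortest simple transposition shuffles of order $n$ have length
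$\binom n2$.  Construction~\ref{con} produces one of them from every reduced
word, and there are no others.
\end{thm}

Our purpose is to give a simpler proof.  By changing the outcome of one lazy
transposition at a time, we show that the probability of any permutation
other than $\rho$ is an average of the probabilities of lexicographically
later ones.  This forces uniformity.  Uniformity in turn shows that certain
nested events have equal probability and therefore coincide, and these
coincidences determine the $p_j$.  The argument uses no outside results, and
both $n$ and the reduced word stay fixed throughout.

\subsection*{Background}
The proof of correctness in \cite{AH} treats the bubble sort word by
induction, computes the effect of a braid move, and invokes Tits' theorem
\cite{Tits} that all reduced words are connected by braid and commuting
moves.  The proof of uniqueness there analyses the possible trajectories of
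card $1$, and inducts on $n$ by deleting from the word the trajectory of card
$1$ or of card $n$.  We keep the notation of \cite{AH}, and also its idea of
recognizing a product of $p_j$'s as the probability of an event.  The case
$I=\{2,\ldots,n\}$ of our Lemma~\ref{interval} is the first assertion of the
trajectory lemma in that paper.

The correctness half of Theorem~\ref{main} says that
$\prod_j\bigl(1+d_j\,t(a_j)\bigr)$ is a multiple of the sum of all
permutations in the group algebra.  Factorizations of this kind go back to
the fusion procedure of Jucys and Cherednik (see \cite{Molev}), and belong to
the theory of Yang--Baxter elements \cite{LLT}; see
\cite[Lemma~3]{Lascoux} for a Hecke algebra version.  The standard algebraic
argument dispenses with bubble sort, by noting that the last factor can be
made equal to any chosen $1+t(a)$.  It still needs the Yang--Baxter equation
and Tits' theorem to pass between words, and it does not address uniqueness.

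Our Lemma~\ref{average} also has an algebraic source.  It was suggested by
the eigenvector equations satisfied by products of intertwiners in the
degenerate affine Hecke algebra \cite{Lusztig}.  Related subword sums and
Chevalley-type recursions appear in \cite{Su,MNS}.  We therefore claim no
novelty for the identity itself.  What we have not seen elsewhere is its
direct proof and use below, or the deduction of uniqueness from correctness.

If non-adjacent swaps are allowed then $\binom n2$ is not optimal in general:
Groenland, Johnston, Radcliffe and Scott \cite{GJRS} achieve length
$\frac23\binom n2+O(n\log n)$.  See \cite{JJL} for partial shuffles and
\cite{ABGV} for other finite groups.

\section{Simple transpositions}

We first prove that Construction~\ref{con} gives a shuffle, and then use this
to prove uniqueness.  Fix a reduced word, with $\sigma_j,u_j,v_j,d_j,p_j$ as
in the construction.  For $\omega\in\{0,1\}^\ell$, the row of cards after $j$
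steps is
$$\pi_j:=t(a_1)^{\omega_1}\cdots t(a_j)^{\omega_j},\qquad \pi_0:=\id.$$
Step $j$ is \df{performed} if $\omega_j=1$ and \df{skipped} if $\omega_j=0$.
Let $\P$ be the product measure with $\P(\omega_j=1)=p_j$, and write
$\E[X;A]$ for the expectation of $X\ind_A$.

The \df{label} of card $x$ at time $j$ is the card that would occupy its
position if no step had been skipped.  It equals $\lambda_j(x)$, where
$\lambda_j:=\sigma_j\pi_j^{-1}$.  Thus $\lambda_0=\id$ and
$\lambda_\ell=\rho\pi_\ell^{-1}$.  Since
$\sigma_j=\sigma_{j-1}t(a_j)=t(u_j,v_j)\sigma_{j-1}$, we have
\begin{equation}\label{labels}
\lambda_j=\begin{cases}
\lambda_{j-1},&\omega_j=1;\\
t(u_j,v_j)\,\lambda_{j-1},&\omega_j=0.
\end{cases}
\end{equation}
Just before step $j$, the cards in positions $a_j$ and $a_j+1$ have labels
$u_j$ and $v_j$.  So skipping the step raises the label of the left card by
$d_j$ and lowers that of the right card by $d_j$, and labels change in no
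other way.

Any $\alpha\ne\rho$ can be written as
\begin{equation}\label{form}
\alpha=[\,\ldots,\;x,\;y_1,\ldots,y_m,\;x-1,\ldots,2,1\,],
\qquad m\ge1,\quad y_1,\ldots,y_m>x,
\end{equation}
by taking $x$ to be the smallest card whose positions in $\alpha$ and $\rho$
differ.  (The final block is empty if $x=1$.)

\begin{lemma}\label{average}
For $\alpha$ as in \eqref{form},
$$\P(\pi_\ell=\alpha)=\frac1m\sum_{i=1}^m
\P\bigl(\pi_\ell=t(x,y_i)\alpha\bigr).$$
\end{lemma}

\begin{proof}
For each card $y\neq x$, record its encounters with $x$ by
$$e_j(y):=\begin{cases}
+1,&(\pi_{j-1}(a_j),\pi_{j-1}(a_j+1))=(x,y);\\
-1,&(\pi_{j-1}(a_j),\pi_{j-1}(a_j+1))=(y,x);\\
0,&\text{otherwise}.
\end{cases}$$
Skipped encounters account for all changes in the label of $x$.  If
$\pi_\ell=\alpha$, this label starts at $x$ and ends at
$\rho\alpha^{-1}(x)=x+m$.  Hence
\begin{equation}\label{skipped}
\sum_{y\ne x}\sum_j d_j(1-\omega_j)\,e_j(y)=m
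\qquad\text{when }\pi_\ell=\alpha.
\end{equation}
Performed encounters account for all changes in the relative order of $x$ and
$y$: step $j$ adds $\omega_je_j(y)$ to the indicator that $x$ is to the right
of $y$.  If $\pi_\ell=t(x,y)\alpha$, this indicator starts at $\ind[y<x]$ and
ends at $\ind[y\text{ is to the right of }x\text{ in }\alpha]$.  Hence, by
\eqref{form},
\begin{equation}\label{performed}
\sum_j\omega_j\,e_j(y)=\ind\bigl[y\in\{y_1,\ldots,y_m\}\bigr]
\qquad\text{when }\pi_\ell=t(x,y)\alpha.
\end{equation}

Now suppose that $e_j(y)\ne0$, and change $\omega_j$ from $0$ to $1$.  This
leaves $e_j(y)$ unchanged, exchanges the cards $x$ and $y$ in each of
$\pi_j,\ldots,\pi_\ell$, and multiplies the probability of $\omega$ by
$p_j/(1-p_j)=d_j$.  The change is reversible, so
$$\E\bigl[d_j(1-\omega_j)\,e_j(y);\ \pi_\ell=\alpha\bigr]
=\E\bigl[\omega_j\,e_j(y);\ \pi_\ell=t(x,y)\alpha\bigr].$$
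Sum over $j$ and $y\neq x$.  By \eqref{skipped} the left side becomes
$m\,\P(\pi_\ell=\alpha)$, and by \eqref{performed} the right side becomes
$\sum_{i=1}^m\P(\pi_\ell=t(x,y_i)\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} -- correctness]
Since $y_i>x$, each permutation $t(x,y_i)\alpha$ in Lemma~\ref{average} comes
after $\alpha$ in lexicographic order.  The last permutation in this order is
$\rho$, so downward induction gives
$\P(\pi_\ell=\alpha)=\P(\pi_\ell=\rho)$ for all $\alpha\in S_n$.
\end{proof}

We turn to uniqueness.  For a non-empty interval of integers
$I\subseteq\{1,\ldots,n\}$, let $J(I):=\{j:u_j,v_j\in I\}$.  Every pair $u<v$
occurs exactly once as $(u_j,v_j)$, so grouping the factors according to
$v_j$ gives
\begin{equation}\label{product}
\prod_{j\in J(I)}p_j
=\prod_{k=2}^{|I|}\Bigl(\frac12\cdot\frac23\cdots\frac{k-1}{k}\Bigr)
=\frac1{|I|!}.
\end{equation}
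The statement of the next lemma involves no probabilities, so we may prove it
using one measure and then apply it to another.

\begin{lemma}\label{interval}
For every non-empty interval $I$ and every $\omega\in\{0,1\}^\ell$, the
permutation $\lambda_\ell$ fixes all points outside $I$ if and only if
$\omega_j=1$ for all $j\notin J(I)$.
\end{lemma}

\begin{proof}
By \eqref{labels}, the second event is contained in the first.  Under $\P$,
the first has probability $|I|!/n!$, because $\lambda_\ell=\rho\pi_\ell^{-1}$
is now known to be uniform.  The second has probability
$\prod_{j\notin J(I)}p_j$, which is also $|I|!/n!$, by \eqref{product} for
$I$ and for $\{1,\ldots,n\}$.  Every $\omega$ has positive probability, so
the two events are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} -- minimality and uniqueness]
A simple transposition shuffle produces $\rho$ with positive probability, so
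some subsequence of its transpositions has product $\rho$.  Its length is
therefore at least $\binom n2$, with equality only if its word is reduced.
Construction~\ref{con} attains this length.

Suppose that $(a_j,a_j+1,q_j)_{j=1}^\ell$ is any shuffle on our fixed reduced
word.  Then $\lambda_\ell$ is uniform under the product measure with
parameters $q_j$, so Lemma~\ref{interval} gives
$\prod_{j\notin J(I)}q_j=|I|!/n!$ for every non-empty interval $I$.  The case
$|I|=1$ reads $\prod_{j=1}^\ell q_j=1/n!$.  Dividing, we obtain
$$\prod_{j\in J(I)}q_j=\frac1{|I|!}=\prod_{j\in J(I)}p_j.$$
Given a step $i$, take $I=\{u_i,\ldots,v_i\}$.  Then $i\in J(I)$, and every
other $j\in J(I)$ has $d_j<d_i$.  By induction on $d_i$ those other factors
satisfy $q_j=p_j>0$, and cancelling them leaves $q_i=p_i$.
\end{proof}

\end{document}
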